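# Covariance matrix distances from fewer samples than dimensions: consistency and the exact minimax exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couillet, Tiomoko, Zozor and Moisan gave a consistent estimator of $\frac1p\operatorname{tr}f(C_1^{-1}C_2)$ for analytic $f$ when both sample sizes exceed the dimension $p$. They left the undersampled case open. We prove almost sure consistency for every continuous $f$ as soon as $\min(n_1,n_2)\ge p^{1-o(1)}$, and show that this condition is necessary. For the Fisher, Kullback–Leibler, Bhattacharyya and Rényi distances we determine the minimax risk up to logarithmic factors. It is $p^{-\omega}$, where $\omega$ is an explicit ratio of elliptic integrals. We also determine, up to constants, the minimax Wasserstein risk for the spectrum of $C_1^{-1}C_2$.

## 1. Introduction

### 1.1 Setting

We observe two independent i.i.d. samples in dimension $p\ge2$:
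$$x_i=C_1^{1/2}\xi_i\quad(i\le n_1),\qquad y_i=C_2^{1/2}\xi_i'\quad(i\le n_2).$$
The matrices $C_1,C_2$ are positive definite. The vectors $\xi_i,\xi_i'$ have independent real or complex coordinates with mean $0$, variance $1$ and fourth absolute moment at most a constant $\beta\ge3$. Put
$$\nu=\frac1p\sum_{j=1}^p\delta_{\lambda_j(C_1^{-1}C_2)},\qquad \nu(f)=\int f\,d\nu .$$
Let $\mathcal F$ consist of the functions
$$\log^2t,\qquad t-1-\log t,\qquad f_\theta(t)=\log(1-\theta+\theta t)-\theta\log t\ \ (0<\theta<1),\qquad \log t .$$
Up to normalization, they give the squared Fisher distance, the Kullback–Leibler divergence, the Rényi divergence of order $1-\theta$ (Bhattacharyya for $\theta=\frac12$), and the entropy difference of two centered Gaussians. Throughout,
$$n=\min(n_1,n_2),\qquad c=\max(1,p/n),\qquad K=\frac{\log p}{\log(ec)}.$$
Thus $1/3\le K\le\log p$, and $K\asymp\log p$ when $p/n$ is bounded.

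### 1.2 Previous results

Couillet et al. [1, Theorem 1] assume that $\|C_a^{\pm1}\|$ is bounded, that $\nu$ converges, and that $p/n_1,p/n_2$ have limits in $(0,1)$. For $f$ analytic on the right half-plane, they estimate $\nu(f)$ with error tending to $0$ almost surely. They prove no rate. They leave open the case $p>n_1$, the case $p>n_2$ for $\log$ and $\log^2$, and the estimation of $\frac1p\operatorname{tr}C^{-1}$ when $p>n$.

Tiomoko and Couillet [2] proposed polynomial approximation of $f$ to relax the condition $n_2>p$. Pereira, Mestre and Gregoratti [3] obtained consistent estimators and a central limit theorem for sums of terms $\operatorname{tr}f_1(C_1)f_2(C_2)$. The Fisher distance is not of this form. In [4] they describe the undersampled regime as one "for which no consistent estimators generally exist".

More is known for a single covariance matrix.

- Kong and Valiant [5] estimate its spectrum consistently from $p^{1-o(1)}$ samples. Their Wasserstein bound is $O(\log\log p/\log p)$ when $n\asymp p$.
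- Deitmar [6] obtains the rate $n^{-1+\epsilon}$ for functions holomorphic on a sufficiently large domain. He gives numerical evidence that the spectral distribution function can only be estimated at a logarithmic rate.
- Cai, Liang and Zhou [7] treat $\frac1p\log\det C$ for $p\le n$. For $p>n$ they give a lower bound of order $(np)^{-1/2}$.

Closest in spirit is the recent work of Lu [8]. It finds a minimax exponent depending on the aspect ratio and the condition number for a different target, a linear functional of a regression vector.

### 1.3 New results

Let $W_1$ denote the Wasserstein distance.

**Theorem 1.** There is a probability measure $\tilde\nu$ on $(0,\infty)$, computed from the data alone, with the following property. Let $p\to\infty$ with $\limsup\|C_a^{\pm1}\|<\infty$ for $a=1,2$, and with
$$\liminf\frac{\log n}{\log p}\ge1\qquad(\text{equivalently, }K\to\infty).\tag{1}$$
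Then, almost surely:

1. $\tilde\nu(f)-\nu(f)\to0$ for every continuous $f$ on $(0,\infty)$;
2. $W_1(\tilde\nu,\nu)=O(1/K)$;
3. for every real-analytic $f$ on $(0,\infty)$ there is $\gamma>0$ such that $\tilde\nu(f)-\nu(f)=O(e^{-\gamma K})$.

The hypotheses are weaker than those of [1, Theorem 1]. The last rate is a power of $p$ whenever $p/n_1$ and $p/n_2$ are bounded.

For $\kappa>1$, let $\mathcal M$ be the class of models with $\kappa^{-1}I\preceq C_1,C_2\preceq I$. Any known spectral bounds reduce to this case by scaling. Let $\mathcal G\subset\mathcal M$ be the real Gaussian models. Put $r=1-1/\kappa$ and
$$\boxed{\ \omega=\omega(c,\kappa)=\frac{\displaystyle\int_r^1\frac{dv}{\sqrt{v(v-r)(c-rv)}}}{\displaystyle\int_r^{\sqrt c}\frac{dv}{\sqrt{v(v-r)(c-rv)}}}\ }$$

Write $\|X\|_2=(E|X|^2)^{1/2}$. Constants in $\lesssim$ and $\asymp$ depend only on $\kappa,\beta$, and on $A,f,\eta$ where these occur. Infima are over all estimators, which may be randomized.

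**Theorem 2.** Fix $\kappa>1$ and $A\ge1$. There is an estimator $\hat\nu$, depending on the data and $\kappa$, such that the following hold whenever $1\le n\le Ap$.

(a) For every $f\in\mathcal F$,
$$K^{-2}p^{-\omega}\lesssim\inf_{\hat F}\sup_{\mathcal G}\|\hat F-\nu(f)\|_2\le\sup_{\mathcal M}\|\hat\nu(f)-\nu(f)\|_2\lesssim K^6p^{-\omega}.$$

(b) For the whole spectrum,
$$K^{-1}\lesssim\inf_{\hat\mu}\sup_{\mathcal G}\|W_1(\hat\mu,\nu)\|_2\le\sup_{\mathcal M}\|W_1(\hat\nu,\nu)\|_2\lesssim K^{-1}.$$

(c) For $f$ holomorphic on $\mathbb C\setminus(-\infty,0]$ and $0<\eta<1$,
$$\sup_{\mathcal M}\|\hat\nu(f)-\nu(f)\|_2\lesssim p^{-(1-\eta)\omega}.$$

For fixed aspect ratios, all the distances in $\mathcal F$ therefore have minimax risk $p^{-\omega+o(1)}$. There is a transition at $n=p$: we have $\omega=1$ if $n\ge p$, and $0<\omega<1$ otherwise. For example, $\omega(4,2)\approx0.66$.

We show in (3) that $\omega\log p\asymp K$. If (1) fails, the lower bounds thus stay away from zero along a subsequence. So **condition (1) is necessary** in Theorem 1, even for Gaussian data and a single $f\in\mathcal F$.

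**Corollary 3.** Suppose we have one sample of size $n\le Ap$ with covariance $\kappa^{-1}I\preceq\Sigma\preceq I$. The minimax risks for $\frac1p\log\det\Sigma$ and for $\frac1p\operatorname{tr}\Sigma^{-1}$ lie between constant multiples of $K^{-2}p^{-\omega}$ and $K^6p^{-\omega}$. The minimax $W_1$ risk for the spectrum of $\Sigma$ is of order $1/K$.

This answers the question in [1] about $\frac1p\operatorname{tr}C^{-1}$. For well-conditioned matrices it also removes the factor $\log\log p$ from [5] and gives a matching lower bound.

These results concern statistical accuracy. Our estimators involve sums with $p^{O(\log p)}$ terms, and we claim no practical advantage over the closed formulas of [1] where those apply.

### 1.4 Method and credit

The measure $\nu$ is determined by the function $\theta\mapsto\log\det((1-\theta)C_1+\theta C_2)$. Linear combinations of $x_i$ and $y_i$ have exactly these covariances. We estimate each log-determinant by approximating the logarithm with a polynomial. The bias is the approximation error on an interval. The variance is controlled by the size of the polynomial on a disc of radius exactly $\sqrt c$. The same disc governs the lower bound, and $\omega$ is a harmonic measure in this disc slit along the interval.

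Several ideas are borrowed. Unbiased cycle statistics come from [9, 5]. Pairing polynomial approximation with moment-matching priors goes back to [10, 11]. Our Haar-rotated priors follow Thépaut and Verzelen [12], who treat an additive noise model. The spiked Wishart second moment computation is standard; see [13]. Theorem 1 uses a version of Lepski's selection rule [14].

## 2. A conformal map

Put $R=\sqrt c$, $\tau=r/c$ and $Q(v)=v(v-r)(1-\tau v)$. Define
$$H=\int_0^r|Q(v)|^{-1/2}dv,\qquad Z(u)=\frac\pi H\int_r^uQ(v)^{-1/2}dv,$$
with the root positive on $(r,1/\tau)$. By the Schwarz–Christoffel formula, $Z$ maps the upper half-plane conformally onto a rectangle $0<\Re\zeta<2M$, $0<\Im\zeta<\pi$. The points $r,1/\tau,\infty,0$ go to $0,\,2M,\,2M+\mathrm i\pi,\,\mathrm i\pi$. On the real axis, $Z$ denotes the boundary value.

By Schwarz reflection, the inverse map $U$ extends to an even elliptic function of order two with periods $4M$ and $2\pi\mathrm i$. It has a double pole at $2M+\mathrm i\pi$, and it maps the imaginary axis onto $[0,r]$.

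The inversion $u\mapsto c/\bar u$ exchanges $r$ with $1/\tau$ and $0$ with $\infty$. It therefore corresponds to the reflection $\zeta\mapsto2M-\bar\zeta$. Hence $|u|=R$ corresponds to $\Re\zeta=M$, and $|u|<R$ to $\Re\zeta<M$. In particular $M=Z(R)$. With $\zeta_1=Z(1)\le M$, we have
$$\omega=\zeta_1/M.\tag{2}$$

On $[0,R]$ we have $\kappa^{-1}\le1-\tau v\le1$. So $\pi\le H\le\pi\sqrt\kappa$, and $Z(s)\asymp\operatorname{arcosh}(2s/r-1)$ for $r<s\le R$. Uniformly in $c\ge1$, it follows that
$$\zeta_1\asymp1,\qquad M\asymp\log(R/r)\asymp\log(ec),\qquad \omega\log p\asymp\frac{\log p}{M}\asymp K.\tag{3}$$
Also $Z'(s)\ge\kappa^{-1/2}/s$ on $(r,1/\tau)$. Thus
$$Z'(1)\gtrsim1,\qquad \Re Z(s)\ge\zeta_1+\kappa^{-1/2}\log\min(s,1/r)\quad(s>1).\tag{4}$$

**Lemma 4.** For each integer $k\ge1$ there is a real polynomial $P_k$ of degree $\lesssim k$ such that
$$\max_{0\le u\le r}|P_k(u)-\log(1-u)|\lesssim e^{-k\zeta_1},\qquad \max_{|u|\le R}|P_k(u)|\lesssim kMe^{kM-k\zeta_1}.$$

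*Proof.* The function $\Psi=\cosh(kZ)$ has real boundary values on $(-\infty,1/\tau)$. It therefore extends holomorphically to $\mathbb C\setminus[1/\tau,\infty)$. Its modulus is at most $1$ on $[0,r]$, at most $e^{kM}$ on $|u|\le R$, and at most $e^{2kM}$ everywhere. Also $\Psi(1)\ge\frac12e^{k\zeta_1}$. Set
$$g(u)=\frac{1-\Psi(u)/\Psi(1)}{1-u},\qquad G(u)=-\int_0^ug(v)\,dv.$$
Both functions are holomorphic on $|u|<1/\tau$. On $[0,r]$ we have $|G(u)-\log(1-u)|\le(\log\kappa)/\Psi(1)$.

Since $1/\tau-1\ge1/(\kappa\tau)$, the maximum principle gives
$$|g|\lesssim\tau e^{2kM-k\zeta_1},\qquad |G|\lesssim e^{2kM-k\zeta_1}\qquad\text{on }|u|<1/\tau.$$
On $|u|\le R$ we therefore have
$$|g(u)|\lesssim e^{kM-k\zeta_1}\min\big(e^{kM},\,|1-|u||^{-1}\big).$$
Integrating along a radius gives $|G|\lesssim(1+kM+\log R)e^{kM-k\zeta_1}\lesssim kMe^{kM-k\zeta_1}$ there.

Let $P_k$ be the Taylor polynomial of $G$ of degree $m=\lceil2kM/\log(R/r)\rceil\lesssim k$. By Cauchy's estimates, on $|u|\le R$,
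$$|G-P_k|\lesssim e^{2kM-k\zeta_1}(r/R)^m\le e^{-k\zeta_1}.\qquad\blacksquare$$

**Lemma 5.** For each odd $k\ge1$ there is a signed measure $\sigma_k$ on $[0,r]$, of mass $0$ and total variation at most $1$, such that
$$\Big|\int u^j\,d\sigma_k\Big|\le R^je^{-kM}\qquad(j\ge1).\tag{5}$$
Moreover, let $g(u)$ be one of
$$\log(1-u),\qquad \frac u{1-u},\qquad f_\theta(1-u).\tag{6}$$
Then $|\int g\,d\sigma_k|\gtrsim e^{-k\zeta_1}/k$ for all odd $k\ge k_0(\kappa,g)$.

*Proof.* Define $\sigma_k$ by
$$\int h\,d\sigma_k=\frac1\pi\int_0^\pi h(U(\mathrm iy))\cos(ky)\,dy=\frac1{2\pi\mathrm i}\int_{-\mathrm i\pi}^{\mathrm i\pi}h(U(\zeta))e^{-k\zeta}d\zeta.$$
For $h(u)=u^j$, periodicity lets us shift the path to $\Re\zeta=M$, where $|U|=R$. This gives (5).

For $s>r$, put $a(s)=\int\log(1-u/s)\,d\sigma_k(u)$. Integration by parts gives
$$k\,a(s)=\frac1{2\pi\mathrm i}\int_{-\mathrm i\pi}^{\mathrm i\pi}\frac{U'(\zeta)}{U(\zeta)-s}\,e^{-k\zeta}d\zeta.$$
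Consider the strip $0<\Re\zeta<4M$, modulo $2\pi\mathrm i$. The poles of $U'/(U-s)$ there are $Z(s)$, $4M-Z(s)$ and $2M+\mathrm i\pi$. The residues are $1$, $1$ and $-2$; the first two add if those poles coincide. Translating the path by $4M$ multiplies the integral by $e^{-4kM}$. As $k$ is odd, the residue theorem gives
$$a(s)=-\frac{e^{-kZ(s)}+e^{-k(4M-Z(s))}+2e^{-2kM}}{k(1-e^{-4kM})}.$$

It follows that $|a(1)|\ge e^{-k\zeta_1}/k$, which handles the first function in (6). For the second, use (4) and $M\ge\zeta_1$:
$$\int\frac{u}{1-u}\,d\sigma_k=a'(1)=Z'(1)\frac{e^{-k\zeta_1}-e^{-k(4M-\zeta_1)}}{1-e^{-4kM}}\gtrsim e^{-k\zeta_1}.$$
For the third, the integral equals $a(1/\theta)-\theta a(1)$. Since $\Re Z\le2M$, we have $|a(1/\theta)|\lesssim e^{-k\Re Z(1/\theta)}/k$. By (4), this is at most $\frac\theta2|a(1)|$ once $k\ge k_0$. ∎

## 3. Unbiased estimation of polynomial traces

We use the following case of the main theorem of Mingo and Speicher [15].

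**Graph sum bound.** Take a connected directed multigraph with vertex set $\mathcal V$ that stays connected, ignoring directions, after the removal of any one edge. Attach an $N\times N$ matrix $T_e$ to each edge $e$. Then
$$\Big|\sum_{a:\mathcal V\to[N]}\prod_e(T_e)_{a(\mathrm{head}\,e),\,a(\mathrm{tail}\,e)}\Big|\le N\prod_e\|T_e\|.$$
This applies to every connected multigraph whose degrees are all even.

Let $z_1,z_2,\dots$ be i.i.d. vectors in $\mathbb C^{2p}$ with independent coordinates satisfying the moment assumptions of §1.1. Put $D_i=z_iz_i^*-I$. The point of the next lemma is that it loses no factor exponential in $j$. Such a loss would change the exponent $\omega$.

**Lemma 6.** Let $1\le j\le p^{1/4}$. Let $B_1,\dots,B_j$ be $2p\times2p$ matrices of norm at most $1$ and rank at most $p$. Put $h(i_1,\dots,i_j)=\operatorname{tr}(D_{i_1}B_1\cdots D_{i_j}B_j)$. Then
$$\sum_{\pi\in S_j}\Big|E\,h(1,\dots,j)\,\overline{h(\pi(1),\dots,\pi(j))}\Big|\lesssim jp^j.$$

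*Proof.* For one vector $z$ with coordinates $z^{(a)}$, put $\alpha_a=E(z^{(a)})^2$ and $\gamma_a=E|z^{(a)}|^4-2-|\alpha_a|^2$. Then $|\alpha_a|\le1$, $|\gamma_a|\le\beta$, and
$$E\,D_{ab}\overline{D_{a'b'}}=\delta_{aa'}\delta_{bb'}+\alpha_a\bar\alpha_b\,\delta_{ab'}\delta_{ba'}+\gamma_a\mathbf 1_{a=b=a'=b'}.\tag{7}$$
For $j=1$ this gives the bound $(2+2\beta)p$. Let $j\ge2$.

Expand both traces and apply (7) to each label $i\le j$. Let $S$ be the set of labels for which the third term is chosen. Put $s_i=-$ if the second term is chosen, and $s_i=+$ otherwise.

Give each label two vertices, for the row and column index of $D_i$. The matrices $B_l$ in the first trace define a perfect matching $\mathsf M_0$ of these $2j$ vertices. Identify the indices of $\overline{D_i}$ with those of $D_i$, in the same order if $s_i=+$ and in reverse order if $s_i=-$. The second trace then defines another perfect matching $\mathsf M=\mathsf M(\pi,s)$.

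Each matching arises from at most $2j$ pairs $(\pi,s)$. Indeed, once $\pi(1)$ and its sign are given, following $\mathsf M$ determines $\pi(2)$ and its sign, and so on.

Let $\ell(\mathsf M)$ be the number of cycles of $\mathsf M_0\cup\mathsf M$. Summing over all perfect matchings,
$$\sum_{\mathsf M}x^{\ell(\mathsf M)}=x(x+2)\cdots(x+2j-2).\tag{8}$$
This follows by induction. A fixed vertex is matched either to its $\mathsf M_0$-partner, which closes a cycle, or to one of $2j-2$ other vertices, which merges two edges of $\mathsf M_0$.

The term indexed by $(\pi,s,S)$ is a graph sum. Its graph is $\mathsf M_0\cup\mathsf M$ with the two vertices of each label in $S$ identified. After extracting $\beta^{|S|}$, we absorb the vertex weights into adjacent edge matrices as diagonal contractions. All degrees are $2$ or $4$.

A component without identified vertices contributes the trace of a contraction of rank at most $p$, so at most $p$ in modulus. There are at most $|S|$ other components, and each contributes at most $2p$ by the graph sum bound. If the graph has $b$ components, the term is thus at most $(2\beta)^{|S|}p^b$.

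Clearly $b\le\ell(\mathsf M)$. Every edge of $\mathsf M_0$ joins different labels, so each component has at least two vertices. This gives $b\le j-|S|/2$. Averaging the two bounds,
$$b\le\tfrac12\ell(\mathsf M)+\tfrac12j-\tfrac14|S|.$$
By (8) with $x=\sqrt p$, the sum of all terms is at most
$$2j\,p^{j/2}(1+2\beta p^{-1/4})^j\prod_{i=0}^{j-1}(\sqrt p+2i)\le2e^{2\beta+1}jp^j.\qquad\blacksquare$$

Now let $w_i=Lz_i$ for $i\le n$, where $L$ is $p\times2p$ and $\Sigma=LL^*$ satisfies $\kappa^{-1}I\preceq\Sigma\preceq I$. For a real polynomial $P(u)=\sum_{l=0}^mb_lu^l$, define
$$\widehat P=b_0+\sum_{l=1}^m\frac{b_l}{p\,(n)_l}\sum_{i_1,\dots,i_l\text{ distinct}}\operatorname{tr}\prod_{t=1}^l(I-w_{i_t}w_{i_t}^*),\tag{9}$$
where $(n)_l=n(n-1)\cdots(n-l+1)$. This is real, because reversing a tuple conjugates its trace.

**Proposition 7.** If $m\le p^{1/4}$ and $n\ge\sqrt p$, then
$$\Big\|\widehat P-\frac1p\operatorname{tr}P(I-\Sigma)\Big\|_2\lesssim\frac mp\max_{|u|=R}|P(u)|.$$

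*Proof.* Put $V=I-\Sigma$, $\Delta_i=LD_iL^*$ and $\Gamma=(uI-V)^{-1}$. Then $I-w_iw_i^*=V-\Delta_i$. Expand (9) and group the terms by the number $j$ of factors $\Delta$. Since $\|V\|\le r<R$, the Neumann series gives
$$\sum_{a_0+\dots+a_j=l-j}V^{a_0}\Delta_{i_1}V^{a_1}\cdots\Delta_{i_j}V^{a_j}=\frac1{2\pi\mathrm i}\oint_{|u|=R}u^l\,\Gamma\Delta_{i_1}\Gamma\cdots\Delta_{i_j}\Gamma\,du.$$
Hence $\widehat P-\frac1p\operatorname{tr}P(V)=\sum_{j=1}^m(-1)^jX_j$, where
$$X_j=\frac1{2\pi\mathrm i\,p}\oint_{|u|=R}\frac{P(u)}{(n)_j}\sum_{i_1,\dots,i_j\text{ distinct}}\operatorname{tr}(D_{i_1}B\cdots D_{i_{j-1}}B\,D_{i_j}B')\,du,$$
with $B=L^*\Gamma L$ and $B'=L^*\Gamma^2L$.

Both matrices have rank at most $p$. Write $L=\Sigma^{1/2}O$ with $OO^*=I$. For $|u|=R\ge1$ and $0\le v\le r$ we have $|u-v|\ge R(1-v)$. Therefore
$$\|B\|\le R^{-1},\qquad\|B'\|\le\kappa R^{-2}.$$

Traces with different index sets are uncorrelated, because the $D_i$ are independent and centered. Lemma 6 and Minkowski's inequality now give
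$$\|X_j\|_2\lesssim\frac{\max_{|u|=R}|P|}{p}\,R^{-j}\Big(\frac{jp^j}{(n)_j}\Big)^{1/2}\lesssim\frac{\sqrt j}{p}\max_{|u|=R}|P|.$$
Here we used $p/n\le R^2$, and $(n)_j\ge n^j/2$ for $j^2\le n$. The $X_j$ are orthogonal, so summing the squares finishes the proof. ∎

## 4. Upper bounds

For a compactly supported probability measure $\mu$ on $(0,\infty)$, put
$$\Lambda_\mu(\theta)=\int\log(1-\theta+\theta t)\,d\mu(t).$$
Write $\|\cdot\|_\infty$ for the supremum over $0\le\theta\le1$. We have
$$\Lambda_\nu(\theta)=\tfrac1p\log\det((1-\theta)C_1+\theta C_2)-\tfrac1p\log\det C_1.$$
On $\mathcal M$, the measure $\nu$ is supported in $\mathcal I=[1/\kappa,\kappa]$.

### 4.1 Estimating $\Lambda_\nu$

For $\phi\in\mathbb R$ and $i\le n$, let $w_i=x_i\cos\phi+y_i\sin\phi$. These vectors have the form required in §3, with $z_i=(\xi_i,\xi_i')$ and $\Sigma_\phi=C_1\cos^2\phi+C_2\sin^2\phi$. Let $\widehat P_k(\phi)$ be the statistic (9) for the polynomial of Lemma 4. Define
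$$\hat\Lambda_k(\theta)=\widehat P_k(\arcsin\sqrt\theta)-\widehat P_k(0).$$

**Lemma 8.** There is $K_0=K_0(\kappa)$ such that the following holds on $\mathcal M$. If $K\ge K_0$ and $1\le k\le(\log p)/M$, then
$$\|\hat\Lambda_k-\Lambda_\nu\|_\infty\lesssim e^{-k\zeta_1}(1+N_k)$$
for a random variable $N_k\ge0$ with $\|N_k\|_2\le k^{5/2}e^{(k+1)M}/p$.

*Proof.* If $K_0$ is large, then $n\ge\sqrt p$, and the degree $m\lesssim\log p$ of $P_k$ is at most $p^{1/4}$. The function
$$\mathcal E(\phi)=\widehat P_k(\phi)-\tfrac1p\operatorname{tr}P_k(I-\Sigma_\phi)$$
is a trigonometric polynomial of degree at most $2m$. By Cauchy–Schwarz and Parseval,
$$\sup|\mathcal E|^2\le\frac{4m+1}{2\pi}\int_0^{2\pi}|\mathcal E|^2 .$$
Proposition 7 and Lemma 4 give $\|\sup|\mathcal E|\|_2\lesssim k^{5/2}Me^{kM-k\zeta_1}/p$, and $M\le e^M$. Finally, Lemma 4 gives
$$\big|\tfrac1p\operatorname{tr}P_k(I-\Sigma_\phi)-\tfrac1p\log\det\Sigma_\phi\big|\lesssim e^{-k\zeta_1}.\qquad\blacksquare$$

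### 4.2 Stability

Let $E_J(f)$ be the error of best uniform approximation of $f$ on $\mathcal I$ by polynomials of degree at most $J$.

**Lemma 9.** There are $\rho,b>1$, depending only on $\kappa$, with the following property. Let $\mu,\nu$ be probability measures on $\mathcal I$, let $\delta=\|\Lambda_\mu-\Lambda_\nu\|_\infty$, and let $J\ge1$ be an integer.

(i) If $f\in\mathcal F$ or $f(t)=t$, then $|\mu(f)-\nu(f)|\lesssim J^3\delta+J^2\rho^{-J}$.

(ii) If $f$ is holomorphic on $\mathbb C\setminus(-\infty,0]$ and $0<\eta<1$, then $|\mu(f)-\nu(f)|\lesssim\delta^{1-\eta}$.

(iii) If $f$ is continuous, then $|\mu(f)-\nu(f)|\le2E_J(f)+b^J\delta^{1/2}\max_{\mathcal I}|f|$.

*Proof.* We have $1-\theta+\theta t\ge1/\kappa$ on $[0,1]\times\mathcal I$. Choose an ellipse with foci $0,1$, depending only on $\kappa$, inside which $\Re(1-\theta+\theta t)\ge1/(2\kappa)$ for all $t\in\mathcal I$. Then $\Lambda=\Lambda_\mu-\Lambda_\nu$ is holomorphic and uniformly bounded there. So its Chebyshev expansion $\sum a_jT_j(2\theta-1)$ satisfies $|a_j|\lesssim\min(\delta,\rho^{-j})$, where $\rho$ is the Bernstein parameter of the ellipse.

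(i) Since $|T_j'|\le j^2$ on $[-1,1]$, we get $\|\Lambda'\|_\infty\lesssim J^3\delta+J^2\rho^{-J}$. The integrals of $t-1$, $\log t$ and $f_\theta$ against $\mu-\nu$ are $\Lambda'(0)$, $\Lambda(1)$ and $\Lambda(\theta)-\theta\Lambda(1)$. As $\Lambda(0)=0$, each is $O(\|\Lambda'\|_\infty)$. The last vanishes at $\theta=0$ and $\theta=1$, so its modulus is at most $4\theta(1-\theta)\|\Lambda'\|_\infty$. The case of $\log^2$ now follows from the identity
$$\log^2t=2\int_0^1\frac{f_\theta(t)}{\theta(1-\theta)}\,d\theta.$$
To check it, note that both sides vanish at $t=1$ and have derivative $2(\log t)/t$.

(ii) We have $|a_j|\lesssim\delta^{1-\eta}\rho^{-\eta j}$. Hence, on and inside the ellipse with parameter $\rho^{\eta/2}$,
$$|\Lambda|+|\Lambda'|\lesssim\delta^{1-\eta}.\tag{10}$$
The map $z=1-1/\theta$ sends $[0,1]$ to $[-\infty,0]$. It sends this ellipse to a Jordan curve in $\mathbb C\setminus(-\infty,0]$ surrounding $\mathcal I$. A direct calculation gives
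$$\int\frac{d(\mu-\nu)(t)}{z-t}=\theta^2\Lambda'(\theta).$$
Cauchy's formula for $f$ on that curve proves (ii).

(iii) The $j$th Taylor coefficient of $\Lambda$ at $0$ is $\frac{(-1)^{j-1}}j\int(t-1)^jd(\mu-\nu)$. By (10) with $\eta=\frac12$ and Cauchy's estimates, these integrals are at most $e^{O(j)}\delta^{1/2}$. By the Bernstein–Walsh inequality, a polynomial of degree $J$ bounded by $1$ on $\mathcal I$ has coefficients $e^{O(J)}$ in powers of $t-1$. Apply this to the best approximant of $f$, whose norm is at most $2\max_{\mathcal I}|f|$. ∎

Let $\mathcal Q$ be the countable set of finitely supported probability measures on $(0,\infty)$ with rational atoms and weights. Fix an enumeration of it. This only serves to make the choices below measurable.

### 4.3 Proof of the upper bounds in Theorem 2 and Corollary 3

Enlarge $K_0$ so that $K\ge K_0$ implies $\log p\ge2M$. If $K<K_0$, take $\hat\nu=\delta_1$. The bounds then hold trivially, by (3).

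Otherwise take $k=\lfloor(\log p)/M\rfloor-1$. Then $e^{(k+1)M}\le p$, and $e^{-k\zeta_1}\lesssim p^{-\omega}$ by (2). Let $\hat\nu$ be the first $\mu\in\mathcal Q$ supported in $\mathcal I$ for which $\|\Lambda_\mu-\hat\Lambda_k\|_\infty$ is within $1/p$ of its infimum over all probability measures on $\mathcal I$. Put $\delta=\|\Lambda_{\hat\nu}-\Lambda_\nu\|_\infty$. Then $\delta\le2\|\hat\Lambda_k-\Lambda_\nu\|_\infty+1/p$, so Lemma 8 gives
$$\|\delta\|_2\lesssim K^{5/2}p^{-\omega}.$$

For (a), use Lemma 9(i) with $J=\lceil\omega\log p/\log\rho\rceil\lesssim K$. This also covers $f(t)=t$.

For (c), use Lemma 9(ii) with $\eta/2$ and Jensen's inequality. The power of $K$ is absorbed because $\omega\log p\asymp K$.

For (b), let $f$ be $1$-Lipschitz with $f(1)=0$. Jackson's theorem gives $E_J(f)\lesssim1/J$ uniformly in such $f$. By Lemma 9(iii) and Kantorovich duality,
$$W_1(\hat\nu,\nu)\lesssim1/J+b^J\delta^{1/2}.\tag{11}$$
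We have $\|\delta^{1/2}\|_2\lesssim e^{-\gamma K}$ for some $\gamma>0$. Take $J=\lceil\gamma K/(2\log b)\rceil$.

For the corollary, simulate a second sample with covariance $I$. Take $(C_1,C_2)=(I,\Sigma)$ for the log-determinant and the spectrum. Take $(C_1,C_2)=(\Sigma,I)$ and $f(t)=t$ for the trace of the inverse. ∎

### 4.4 Proof of Theorem 1

Let $\mathcal M_j$ be the class of models with both spectra in $[2^{-j},2^j]$ and fourth moments at most $j+2$. These classes increase with $j$.

Multiply the data by $2^{-j/2}$ and apply Lemma 8 with $\kappa=4^j$ and $k=\lfloor(\log p)/(4M)\rfloor-1$. Then $\Pr(N_k>1)\le k^5p^{-3/2}$. By (3), we obtain estimators $\hat\Lambda^{(j)}$ and constants $\gamma_j,K_j>0$, depending only on $j$, such that
$$\Pr\big(\|\hat\Lambda^{(j)}-\Lambda_\nu\|_\infty\ge e^{-\gamma_jK}\big)\le p^{-4/3}\quad\text{on }\mathcal M_j,\text{ whenever }K\ge K_j.\tag{12}$$

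Let $j^*$ be the largest integer $j\le K$ with $K_1,\dots,K_j\le K$. Let $\hat\jmath$ be the least $j\in\{1,\dots,j^*\}$ for which some $\mu\in\mathcal Q$ supported in $[4^{-j},4^j]$ satisfies
$$\|\Lambda_\mu-\hat\Lambda^{(i)}\|_\infty<e^{-\gamma_iK}\qquad\text{for all }j\le i\le j^*.\tag{13}$$
Let $\tilde\nu$ be the first such $\mu$. If no such $j$ exists, put $\tilde\nu=\delta_1$.

Under the hypotheses, the model lies in a fixed $\mathcal M_{j_0}$ for all large $p$. Also $j^*\to\infty$ and $j^*\le\log p$. By (12) and Borel–Cantelli, almost surely $\nu$ satisfies (13) with $j=j_0$ for all large $p$. By density, so does a member of $\mathcal Q$ supported in $[4^{-j_0},4^{j_0}]$.

Hence eventually $\hat\jmath\le j_0$. Then both $\tilde\nu$ and $\nu$ are supported in $[4^{-j_0},4^{j_0}]$, and
$$\|\Lambda_{\tilde\nu}-\Lambda_\nu\|_\infty\le2e^{-\gamma_{j_0}K}.$$
Apply Lemma 9(iii) with $J$ a small multiple of $K$. As in (11), this gives assertion 2. Assertion 1 follows because the supports lie in a fixed compact interval. For real-analytic $f$, the error $E_J(f)$ decays exponentially in $J$ by Bernstein's theorem. This gives assertion 3. ∎

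## 5. Lower bounds

Consider $n$ independent observations from the real law $N(0,\Sigma)$, where $\kappa^{-1}I\preceq\Sigma\preceq I$. For continuous $g$ on $[0,r]$, let $\mathcal R(g)$ be the minimax root mean square error for
$$F(\Sigma)=\tfrac1p\operatorname{tr}g(I-\Sigma).$$

The next lemma compares means under two priors, changing one eigenvalue at a time. It does not require $F$ to concentrate under the priors, so it remains useful for errors below $p^{-1/2}$.

**Lemma 10.** Let $\sigma$ be a signed measure on $[0,r]$ of mass $0$ and total variation at most $2$, with moments $m_j$. Let $1\le q\le p$ and $d=p-q+1$. Put
$$\lambda_j=\prod_{i=0}^{j-1}\frac{n+2i}{d+2i},\qquad\chi^2=\sum_{j\ge1}\lambda_jm_j^2.$$
Then
$$\mathcal R(g)\ge\frac{q\,|\int g\,d\sigma|}{p\,(2+q\chi)}.$$

*Proof.* Write $\sigma=\mu_1-\mu_0$ with probability measures $\mu_0,\mu_1$ on $[0,r]$. Let $e_1,\dots,e_q$ be a uniformly random orthonormal frame in $\mathbb R^p$, and let
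$$\Sigma=I-\sum_{i=1}^qv_ie_ie_i^{\mathsf T}.$$
Under the prior $\Pi_l$, the $v_i$ are independent of each other and of the frame. They have law $\mu_1$ for $i\le l$ and law $\mu_0$ for $i>l$. The means of $F$ under $\Pi_q$ and $\Pi_0$ differ by $\frac qp\int g\,d\sigma$.

Let $\hat F$ have worst-case root mean square error $\epsilon$. Its bias under each prior is at most $\epsilon$. It therefore suffices to show that
$$|E_{\Pi_l}\hat F-E_{\Pi_{l-1}}\hat F|\le\epsilon\chi\qquad(1\le l\le q).\tag{14}$$

Condition on $(v_i,e_i)_{i\ne l}$, which has the same law under both priors. Put $\Sigma_0=I-\sum_{i\ne l}v_ie_ie_i^{\mathsf T}$. This matrix lies in the parameter class. The vector $e_l$ is uniform on the unit sphere of a $d$-dimensional subspace on which $\Sigma_0$ is the identity.

Let $E_0$ denote expectation under $N(0,\Sigma_0)^{\otimes n}$. The likelihood ratio of $\Sigma_0-vee^{\mathsf T}$ against $\Sigma_0$ is
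$$\mathcal L_{v,e}=(1-v)^{-n/2}\exp\Big(-\frac v{2(1-v)}\sum_{i=1}^n\langle e,x_i\rangle^2\Big).$$
A Gaussian integral gives $E_0\mathcal L_{v,e}\mathcal L_{v',e'}=(1-vv'\langle e,e'\rangle^2)^{-n/2}$. For independent uniform $e,e'$ we have $E\langle e,e'\rangle^{2j}=\prod_{i<j}\frac{1+2i}{d+2i}$. By the binomial series, $\mathcal L=\int E_e\mathcal L_{v,e}\,d\sigma(v)$ satisfies
$$E_0\mathcal L=0,\qquad E_0\mathcal L^2=\sum_{j\ge1}\lambda_jm_j^2\prod_{i=0}^{j-1}\frac{1+2i}{2+2i}\le\chi^2.$$
The conditional difference of means in (14) equals $E_0[(\hat F-F(\Sigma_0))\mathcal L]$. Cauchy–Schwarz proves (14). ∎

We will use two elementary facts. Each factor of $\lambda_j$ is at most $\max(1,n/d)$, and
$$\lambda_j\le(n/d)^je^{j^2/n}.\tag{15}$$

In the rest of this section we may assume $n\ge\sqrt p$. Indeed, the minimax risk is nonincreasing in $n$, and $K\asymp1\asymp p^{-\omega}$ for all $n\le\lceil\sqrt p\rceil$. The exponential in (15) is then bounded for $j\lesssim\log p$. Put $r_0=\min(r,(2eA)^{-1/2})$.

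**Proposition 11.** If $n\le Ap$ and $g$ is one of the functions (6), then $\mathcal R(g)\gtrsim K^{-2}p^{-\omega}$.

*Proof.* First let $p<n\le Ap$, so that $\omega=1$. Take $q=1$ and $\sigma=\delta_{r_0}-\delta_0$. Then $\chi^2\le\sum_{j\ge1}(Ar_0^2)^j\le1$, and $g(r_0)\ne g(0)$. Lemma 10 gives $\mathcal R(g)\gtrsim1/p$.

Now let $\sqrt p\le n\le p$, so that $R^2=p/n$. Take $\sigma=\sigma_k$ from Lemma 5, where $k$ is the least odd integer with $k\ge\max(k_0,(\log p)/M)$. Put
$$J=\Big\lceil\frac{\log p}{\log(R/r)}\Big\rceil,\qquad q=\Big\lceil\frac p{\kappa J}\Big\rceil.$$
By (2) and (3), we have $k\asymp J\asymp K$, $e^{-kM}\le1/p$ and $e^{-k\zeta_1}\gtrsim p^{-\omega}$.

We have $d\ge p(1-\frac1{\kappa J})$, and $(1-\frac1{\kappa J})^J\ge r$ by Bernoulli's inequality. So (15) gives $\lambda_j\lesssim R^{-2j}$ for $j\le J$. By (5),
$$\sum_{j\le J}\lambda_jm_j^2\lesssim J/p^2.$$
For $j>J$, use $|m_j|\le r^j$. Since $n/d\le1/r$, we have $\lambda_j\le\lambda_Jr^{-(j-J)}$. Thus
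$$\sum_{j>J}\lambda_jm_j^2\lesssim(r/R)^{2J}\le1/p^2.$$
Hence $q\chi\lesssim1$. Lemmas 10 and 5 give
$$\mathcal R(g)\gtrsim\frac{e^{-k\zeta_1}}{Jk}\gtrsim K^{-2}p^{-\omega}.\qquad\blacksquare$$

### Proof of the lower bounds in Theorem 2 and Corollary 3

**Scalar functionals.** The two scalar claims of Corollary 3 follow directly from Proposition 11.

For Theorem 2(a), let the smaller sample have law $N(0,\Sigma)$. Simulate the other sample from $N(0,aI)$, with $a\in\{1,1/\kappa\}$. An estimator of $\nu(f)$ on $\mathcal G$ then estimates $\frac1p\operatorname{tr}f(\Sigma/a)$ if $n=n_2$, and $\frac1p\operatorname{tr}f(a\Sigma^{-1})$ if $n=n_1$. Its worst-case error does not increase.

For $\log t$ and $f_\theta$, take $a=1$ and note that $f_\theta(1/t)=f_{1-\theta}(t)$. Proposition 11 applies directly.

For $\log^2t$ and $h(t)=t-1-\log t$, use
$$\log^2(\kappa t)-\log^2t=2\log\kappa\,\log t+\text{const},\qquad h(\kappa t)-\kappa h(t)=(\kappa-1)\log t+\text{const}.$$
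Whichever sample is smaller, a fixed affine combination of the estimators for $a=1$ and $a=1/\kappa$ therefore estimates $\frac1p\log\det\Sigma$. Proposition 11 applies again.

**The spectrum.** Take $k=\lceil2K\rceil+1$ and $q=\lceil p/2\rceil$. Let $\sigma$ be the image of $\pi^{-1}\cos(ky)\,dy$ on $[0,\pi]$ under $v=r_0(1+\cos y)/2$. Then $m_j=0$ for $j<k$, and $|m_j|\le r_0^j$ for all $j$.

We have $n/d\le2A/c$. By (15), $\lambda_k\lesssim(2A/c)^k$, and each later factor is at most $2A$. Therefore
$$\chi^2\lesssim c^{-k}\sum_{j\ge k}(2Ar_0^2)^j\lesssim(ec)^{-k}\le p^{-2}.$$

Define $g(v)=k^{-1}\sin^2y\,\cos(ky)$ on $[0,r_0]$, and $g=0$ elsewhere. This function is $(4/r_0)$-Lipschitz, and $\int g\,d\sigma=1/(4k)$. Lemma 10 gives $\mathcal R(g)\gtrsim1/K$, with a constant that does not depend on $k$.

Finally, $\frac1p\operatorname{tr}g(I-\Sigma)$ is the integral of an $O(1)$-Lipschitz function against the spectral measure of $\Sigma$. The same is true for the spectral measure of $\Sigma^{-1}$. Estimating either measure in $W_1$ therefore has risk $\gtrsim1/K$. This proves the last claim of Corollary 3. Simulating the other sample with $a=1$ proves Theorem 2(b). ∎
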